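\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\P{\mathbb P}
\renewcommand\Re{\operatorname{Re}}
\newcommand\E{\mathbb E}
\newcommand\Var{\operatorname{Var}}
\newcommand\Res{\operatorname{Res}}
\newcommand\bp{\mathfrak X}
\newcommand\bbN{\mathbb N}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbR{\mathbb R}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\tX{\tilde X}

\title{Sharp conditions for the point probabilities\\ of sesqui-type branching processes}
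\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sesqui-type branching process has one fertile and one barren type of particle. For nearly critical offspring distributions with exponential moments and a strong aperiodicity property, Janson, Riordan and Warnke showed that the total size equals $N$ with probability $N^{-3/2}e^{-N\xi}(\theta+O(1/N))$, uniformly in the distribution. We prove this uniform estimate, and expansions of every order, for processes of any mean and any lattice structure that can be tilted to criticality. The moment conditions that we impose on the tilted offspring distribution have optimal exponents. We also determine exactly which offspring distributions obey the asymptotic formula with the fertile particles forming a non-negligible part of the population.
\end{abstract}

\section{Introduction}

This paper is about the total size of a Galton--Watson process with a fertile type $L$ and a barren type $S$. Such processes were named \emph{sesqui-type} by Janson, Riordan and Warnke~\cite{JRW}, whose notation we keep.

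\begin{definition}
Let $(Y,Z)$ and $(Y^0,Z^0)$ be random vectors in $\bbN^2$. The numbers of type-$L$ and type-$S$ children of each particle of type $L$ form an independent copy of $(Y,Z)$, and particles of type $S$ never reproduce. The process is called $\bp^1$ if it starts from one particle of type $L$, and $\bp$ if it starts from $Y^0$ particles of type $L$ and $Z^0$ of type $S$. The numbers of particles that ever live are $|\bp^1|$ and $|\bp|$.
\end{definition}

The two coordinates of each vector may depend on each other in any way. The main result of~\cite{JRW} (Theorem~2.2 there), which was needed for the study of Achlioptas processes in~\cite{RW}, is the estimate
\begin{equation}\label{old}
 \P(|\bp|=N)=N^{-3/2}e^{-N\xi}\bigl(\theta+O(1/N)\bigr),
\end{equation}
with $\theta=\Theta(1)$ and $\xi=\Theta((\E Y-1)^2)$. It holds uniformly over processes such that $\E R^{Y+Z}$ and $\E R^{Y^0+Z^0}$ are bounded for a fixed $R>1$, $\E Y^0\ge\delta$, three fixed points $(k_1,k_2)$, $(k_1+1,k_2)$, $(k_1,k_2+1)$ each have probability at least $\delta$ for $(Y,Z)$, and $|\E Y-1|$ is below a small constant.

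For a single distribution whose generating function is analytic at the relevant point, such asymptotics also follow from the smooth implicit-function schema \cite[Section~VII.4]{FS}. Stufler \cite[Section~4.2]{St1} treats the leading term for a single critical distribution with finite second moments. When $Z=0$, the leading term requires only a finite variance after tilting to criticality; see~\cite{J}. Subcritical heavy-tailed processes behave differently, and are studied in \cite[Section~6]{St2}. For conditioned multi-type trees with exponential moments see~\cite{ABST,PT}.

Our aim is to find out what \eqref{old} really requires. There are two main results. In Section~\ref{Smom} we show that \eqref{old} holds uniformly, for any value of $\E Y$, provided that the process can be tilted to a critical one in which $\E Y^4$ and $\E Z^{5/2}$ are bounded. (There are similar conditions on the first generation, and in periodic cases $\theta$ is periodic in $N$.) More generally, moments of orders $2+2r$ and $3/2+r$ give an expansion with relative error $o(N^{-r})$; thus the leading term needs only the orders $2$ and $3/2$. In Section~\ref{Siff} we give a necessary and sufficient condition for the asymptotic formula, with no prior assumption on moments, and we show that both exponents above are optimal. Finally, Section~\ref{Sfam} concerns families of processes. There we recover the theorem of~\cite{JRW}, and treat the critical window when no tilt is available.

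\begin{remark}
The characterization in Section~\ref{Siff} concerns processes in which, given a large total size, the fertile particles are not a negligible fraction of the population. Without this proviso the exponent $3/2$ can also be inherited directly from the tail of $Z$ (Remark~\ref{Rex}). We do not classify those cases, and we do not seek the asymptotics that replace \eqref{old} when it fails.
\end{remark}

\subsection{Some notation and conventions}

We write $\bbN=\{0,1,\dots\}$, $X:=Y-1$, $W:=Z+1$ and $T:=|\bp^1|$. Let $T_L$ be the number of type-$L$ particles in $\bp^1$. We always assume that $\P(Y=0)>0$ and $\P(Y\ge2)>0$, and take $(Y,Z)$ and $(Y^0,Z^0)$ to be independent. Put $G(x):=\sum_N\P(T=N)x^N$ and $g^0(u,x):=\E(u^{Y^0}x^{Z^0})$. Conditioning on the first particle gives
\begin{equation}\label{G}
 G(x)=\E\bigl(G(x)^Yx^W\bigr).
\end{equation}

Let $\Lambda\subseteq\bbZ^2$ be the group generated by the support of $(X,W)$. If $w_0$ is least with $\P(Y=0,W=w_0)>0$, and $h$ is the greatest common divisor of the possible values of $W+w_0X$, then
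\[
 \Lambda=\{(k,m)\in\bbZ^2: m+w_0k\equiv0\pmod h\}.
\]
This group has index $h$, and $T\equiv w_0$ whenever $T$ is finite. All congruences are modulo $h$.

A \emph{tilt} is a pair $u,x>0$ with $\E(u^Xx^W)=1$. It defines a new process $\P_{u,x}$, in which the law of $(X,W)$ is reweighted by $u^Xx^W$ and, if $g^0(u,x)<\infty$, that of $(Y^0,Z^0)$ by $u^{Y^0}x^{Z^0}/g^0(u,x)$. Multiplying these factors over a finite family tree, we find
\begin{equation}\label{tilt}
 \P(T=N)=ux^{-N}\P_{u,x}(T=N),\qquad \P(|\bp|=N)=g^0(u,x)x^{-N}\P_{u,x}(|\bp|=N),
\end{equation}
and the law of the tree given its size is unchanged. This device is standard; see~\cite{J,PT}. The tilt is \emph{critical} if $\E_{u,x}Y=1$. We then write $\P^*$ for $\P_{u,x}$, and set
\[
 \xi:=\log x,\qquad \sigma^2:=\Var^*Y,\qquad \mu:=\E^*W.
\]
Since $\P^*(T<\infty)=1$ and $\E^*T=\infty$, \eqref{tilt} shows that $x$ is the radius of convergence of $G$ and that $u=G(x)$. So there is at most one critical tilt. If $\E Y=1$, it is $(1,1)$.

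The letters $c,C$ denote positive constants that may change from line to line. We use the following form of Taylor's theorem. Let $\varphi$ have bounded derivatives of every order on a convex set containing $0$. Give one variable $a$ weight $1$ and the others, $v_i$, weight $2$, and let $\varphi^{[n]}$ be the sum of the Taylor terms at $0$ of weight at most $n$. Then, for $n\ge0$ and $\lambda:=a^2+\sum_i|v_i|$,
\begin{equation}\label{taylor}
 |\varphi-\varphi^{[n]}|\le C\min\{\lambda^{n/2},\lambda^{(n+1)/2}\}.
\end{equation}
(Consider $\lambda\le1$ and $\lambda>1$ separately.)

\section{Point probabilities under moment conditions}\label{Smom}

In this section we expand $\P(|\bp|=N)$ to any given order, uniformly over the following classes.

\begin{definition}\label{DK}
For $r\ge0$, $M<\infty$ and $\delta>0$, let $\cK(r,M,\delta)$ be the set of processes $\bp$ that have a critical tilt $(u,x)$ with $g^0(u,x)\le M$ such that
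\begin{enumerate}
\item[(i)] $\E^*\Gamma\le M$, where $\Gamma:=Y^{2+2r}+Z^{3/2+r}+(Y^0)^{1+2r}+(Z^0)^{3/2+r}$;
\item[(ii)] $\sigma^2\ge\delta$, and the values of $(X,W)$ that have $\P^*$-probability at least $\delta$ generate $\Lambda$.
\end{enumerate}
\end{definition}

Condition (ii) serves only to make the estimates uniform: any one process with a critical tilt satisfies it for some $\delta$. In particular, $(Y,Z)$ may be supported on a line, as it is when $Z=0$.

\begin{theorem}[Uniform expansion]\label{T1}
Let $\bp\in\cK(r,M,\delta)$. There are coefficients $\theta_j(N)$, $0\le j\le r$, which depend on $N$ only modulo $h$ and are bounded in terms of $r,M,\delta$, with
\begin{equation}\label{theta}
 \theta_0(N)=g^0(u,x)\,h\sqrt{\frac{\mu}{2\pi\sigma^2}}\;\E^*\bigl(Y^0;\ Z^0+w_0Y^0\equiv N\bigr),
\end{equation}
such that the error $\cE_N$ defined by
\begin{equation}\label{main}
 \P(|\bp|=N)=N^{-3/2}e^{-N\xi}\Bigl(\sum_{0\le j\le r}\theta_j(N)N^{-j}+\cE_N\Bigr)
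\end{equation}
has the following properties.
\begin{enumerate}
\item[(i)] If $r>0$, then $|\cE_N|\le CN^{-r}$ for all $N\ge1$, where $C$ depends only on $r,M,\delta$.
\item[(ii)] For every $r\ge0$ we have $\cE_N=o(N^{-r})$, uniformly over any subset of $\cK(r,M,\delta)$ on which $\Gamma$ is uniformly integrable under $\P^*$.
\end{enumerate}
\end{theorem}

Taking $r=1$ and $h=1$ gives \eqref{old}. The proof has three parts. In Section~\ref{Sform} we express the point probabilities through the Green function of a planar random walk. We estimate this function in Section~\ref{Sgreen}, and sum the estimates in Section~\ref{Ssum}.

\subsection{A formula for the point probabilities}\label{Sform}

Let $(S_n,V_n)$ be the random walk from $(0,0)$ with steps distributed as $(X,W)$, and let
\[
 U(k,m):=\sum_{n\ge0}\P(S_n=k,\ V_n=m).
\]
Since $V_n$ is strictly increasing, $U\le1$. Also $U(k,m)=0$ unless $m\ge0$ and $(k,m)\in\Lambda$. Let $T^{(y)}$ be the sum of $y$ independent copies of $T$.

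\begin{lemma}\label{Lform}
For any offspring distribution and all $y\ge0$ and $m\ge1$,
\[
 \P(T^{(y)}=m)=\frac ym\,\E\bigl(W\,U(-y-X,m-W)\bigr).
\]
\end{lemma}

\begin{proof}
By the two-type Otter--Dwass formula \cite[Lemma~2.3]{JRW}, the probability that $y$ independent copies of $\bp^1$ have $m$ particles in all, $n\ge1$ of them of type $L$, is $\frac yn\P(S_n=-y,V_n=m)$. Given that $S_n=-y$ and $V_n=m$, the last increment of $V$ has mean $m/n$, by symmetry. Hence this probability equals
\[
 \frac ym\sum_{k,w}w\,\P(X=k,W=w)\,\P(S_{n-1}=-y-k,\ V_{n-1}=m-w).
\]
Now sum over $n$.
\end{proof}

\subsection{An asymptotic estimate of the Green function}\label{Sgreen}

Green functions of walks with drift are the subject of multivariate renewal theory; see Stam~\cite{Stam} and Berger~\cite{B}. We need an expansion that is uniform in the step distribution and uses only half as many moments along the drift as across it, so we give a proof. The mean of $X$ need not vanish here. Put
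\[
 \mu:=\E W,\qquad b:=\E X/\mu,\qquad \tX:=X-bW,\qquad \tau^2:=\E\tX^2,\qquad \rho:=\tX^2+W\ge1.
\]
Given $r\ge0$, let
\[
 \gamma:=\tfrac14(\lfloor2r\rfloor+1-2r)\in(0,\tfrac14],\qquad
 \eps(d):=\E\bigl(\rho^{1+r}\min\{1,d\rho\}^\gamma\bigr).
\]

\begin{lemma}\label{LG}
Consider a set of laws of $(X,W)$ on which $\rho$ is uniformly integrable. Suppose that each satisfies $|b|\le M$, $\tau^2\ge\delta$ and $\E\rho^{1+r}\le M$, and that its atoms of mass at least $\delta$ generate its group $\Lambda$. Then, uniformly over this set and over $(k,N)\in\Lambda$ with $N\ge1$,
\begin{equation}\label{green}
 U(k,N)=\sum_{0\le j\le2r}N^{-(j+1)/2}f_j\Bigl(\frac{k-bN}{\sqrt N}\Bigr)+O\bigl(N^{-1/2-r}\eps(1/N)\bigr).
\end{equation}
Here $f_j(y)$ is $e^{-\mu y^2/(2\tau^2)}$ times a polynomial of bounded degree with bounded coefficients, $f_j(-y)=(-1)^jf_j(y)$, and $f_0(0)=h(2\pi\mu\tau^2)^{-1/2}$, the polynomial for $j=0$ being constant.
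\end{lemma}

For $r>0$ the uniform integrability is automatic, so the constants depend only on $r,M,\delta$.

\begin{proof}
As $U\le1$ and $\eps(1/N)\ge N^{-\gamma}$, we may assume that $N$ is large. The atoms of mass at least $\delta$ lie in a bounded set, so only finitely many sets of such atoms, and groups $\Lambda$, can occur.

\emph{Step 1: inversion.} For real $t,s$ put
\[
 z:=1/N+\ii s,\qquad d:=t^2+|z|\ge1/N,\qquad D(t,z):=1-\E e^{\ii t\tX-zW}.
\]
Then $1/D=\sum_{k,m}U(k,m)e^{\ii t(k-bm)-zm}$. Let $\cF$ be the set of $(t,s)$ for which $(t,s+bt)$ lies in the closed Voronoi cell at $0$ of the lattice
\[
 \{(t,s'): tk-s'm\in2\pi\bbZ\text{ for all }(k,m)\in\Lambda\}.
\]
The set $\cF$ has area $4\pi^2/h$, is uniformly bounded, and contains a fixed neighbourhood of $0$. Let $K:=\lceil r\rceil+1$. Differentiating the series $K$ times and using orthogonality, we obtain, for $(k,N)\in\Lambda$,
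\begin{equation}\label{inv}
 U(k,N)=\frac{h}{4\pi^2N^K}\iint_{\cF}e^{-\ii t(k-bN)+Nz}\,(-\partial_z)^K\frac1D\dd t\dd s.
\end{equation}

\emph{Step 2: $|D|\ge cd$ on $\cF$.} Let $D_0:=\mu z+\tau^2t^2/2$. Since $\Re z>0$, we have $|D_0|\ge cd$. Apply \eqref{taylor} to $\varphi(a,v)=e^{\ii a-v}$, $\Re v\ge0$, at the point $(t\tX,zW)$, where $\lambda\le d\rho$. With $n=2$ this gives
\[
 |D-D_0|\le Cd\,\E\bigl(\rho\min\{1,d\rho\}^{1/2}\bigr).
\]
By uniform integrability, the claim follows when $d$ is below some constant $d_0$. If $d\ge d_0$, then $(t,s)$ is bounded away from $0$, and
\[
 \Re D\ge\tfrac12\E\bigl(1-\cos(tX-(s+bt)W)\bigr)\ge c.
\]
Indeed, the atoms of mass at least $\delta$ generate $\Lambda$, so the sum of $1-\cos(tk-s'w)$ over these atoms $(k,w)$ vanishes nowhere on the cell except at $0$. Since $d$ is bounded on $\cF$, the claim follows.

\emph{Step 3: expansion of $1/D$.} Now take $n:=\lfloor2r\rfloor+2$, so that $n/2\le1+r$ and $(n+1)/2=1+r+2\gamma$. Write
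\[
 D=D_0-Q-J,\qquad Q=\sum_{3\le j\le n}Q_j,\qquad J:=\E\bigl(\varphi-\varphi^{[n]}\bigr)(t\tX,zW),
\]
where $Q_j$ is a polynomial with bounded coefficients, homogeneous of weight $j$ when $t$ has weight $1$ and $z$ has weight $2$. We have $\partial_v\varphi^{[n]}=-\varphi^{[n-2]}$, where $\varphi^{[i]}=0$ for $i<0$. So \eqref{taylor} yields
\[
 |\partial_z^lJ|\le C\eps(d)\,d^{1+r-l}\qquad\text{for }0\le l\le1+r.
\]
This covers all $l\le K$, except for $l=K$ when $r$ is not an integer. In that case $2K>n$ and $K-1-r\ge\gamma$, so
\[
 |\partial_z^KJ|\le\E(W^Ke^{-W/N})\le CN^{K-1-r}\eps(1/N)\le C\eps(d)\,d^{1+r-K}(Nd)^{K-1-r}.
\]

Say that a function $\psi(t,z)$ has \emph{order $\alpha$} if, on $\cF$,
\[
 |\partial_z^l\psi|\le Cd^{\alpha-l}\quad(0\le l<K),\qquad |\partial_z^K\psi|\le Cd^{\alpha-K}(Nd)^{K-1-r}.
\]
Say that it has \emph{small order $\alpha$} if these bounds hold with an extra factor $\eps(d)$. Since $Nd\ge1$, Leibniz's rule shows that orders add under multiplication, and that a product is small if one of its factors is. On $\cF$ we have $d\le C$ and $cd^\gamma\le\eps(d)\le M$. Hence orders may be lowered, small order $\alpha$ implies order $\alpha$, and order $\alpha+\gamma$ implies small order $\alpha$.

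Now $D_0$ has order $1$, $Q_j$ has order $j/2$, and $J$ has small order $1+r$. Thus $D$ has order $1$, and by Step~2 and the chain rule, $1/D$ and $1/D_0$ have order $-1$. With $\ell:=\lfloor2r\rfloor+1$, multiply out the identity
\[
 \frac1D=\sum_{i=0}^{\ell-1}\frac{(Q+J)^i}{D_0^{i+1}}+\frac{(Q+J)^\ell}{D_0^\ell D}.
\]
Every term containing $J$ has small order $r-1$. A term with numerator $Q_{j_1}\cdots Q_{j_i}$ has order $j/2-1$, where $j:=\sum_p(j_p-2)\ge i$. It therefore has small order $r-1$ if $j>2r$, which is always so when $i=\ell$. For $j\le2r$ let $H_j$ be the sum of the terms with this value of $j$. Then $H_j$ is a polynomial divided by a power of $D_0$, it is homogeneous of weight $j-2$, it has the parity of $j$ as a function of $t$, and $H_0=1/D_0$. We have shown that
\[
 \Bigl|\partial_z^K\Bigl(\frac1D-\sum_{j\le2r}H_j\Bigr)\Bigr|\le CN^{K-1-r}\eps(d)\,d^{-2}\qquad\text{on }\cF.
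\]

\emph{Step 4: integration.} The set $\{d\le\lambda\}$ has area $O(\lambda^{3/2})$, and $\eps(d)\le(Nd)^\gamma\eps(1/N)$. Splitting according to $2^i\le Nd<2^{i+1}$, we find
\[
 \iint_{\cF}\eps(d)\,d^{-2}\dd t\dd s\le C\eps(1/N)\sum_{i\ge0}2^{i\gamma}(2^i/N)^{-1/2}\le CN^{1/2}\eps(1/N).
\]
So replacing $1/D$ by $\sum_jH_j$ in \eqref{inv} causes an error of the size allowed in \eqref{green}. On the whole plane $|\partial_z^KH_j|\le Cd^{j/2-1-K}$, and the exponent is at most $-2$. Hence extending the integral to $\bbR^2$ causes a further error $O(N^{-K})$, which is also allowed.

For fixed $t$, the rational function $\partial_z^KH_j$ is $O(|z|^{-2})$ at infinity, and its only possible pole is at $z=-\tau^2t^2/(2\mu)$. By the residue theorem and homogeneity,
\[
 \frac1{2\pi N^K}\int_{\bbR}e^{Nz}(-\partial_z)^KH_j\dd s=\Res\bigl(e^{Nz}H_j\bigr)=N^{-j/2}q_j(t\sqrt N)\,e^{-N\tau^2t^2/(2\mu)},
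\]
where $q_j$ is a polynomial with bounded coefficients and the parity of $j$, and $q_0=1/\mu$. Integrating over $t$ gives \eqref{green}, with $f_j(y)=\frac h{2\pi}\int_{\bbR}e^{-\ii ty}q_j(t)e^{-\tau^2t^2/(2\mu)}\dd t$.
\end{proof}

\subsection{Summing: proof of Theorem~\ref{T1}}\label{Ssum}

In this subsection $\E Y=1$, so that $b=0$, $\tau=\sigma$ and $\rho=X^2+W$. Put $\rho_0:=1+(Y^0)^2+Z^0$, $\zeta:=\rho+\rho_0$, and
\begin{align*}
 \eta_N&:=\E\bigl(\rho_0^{1/2+r}\rho^{1+r}\min\{1,\zeta/N\}^\gamma\bigr)\ge\eps(1/N),\\
 B_N&:=\E\Bigl(\frac{Y^0W}{N-Z^0}\,U(-Y^0-X,\,N-Z^0-W);\ Z^0\le N/4,\ W>N/2\Bigr).
\end{align*}
The term $B_N$ accounts for a single very large litter of barren particles. We keep it explicit for use in Section~\ref{Siff}. Note that the next lemma needs only $1+r$ moments of $Z$.

\begin{lemma}\label{Lsum}
Suppose that $\E Y=1$, that the hypotheses of Lemma~\ref{LG} hold, and that $\E\rho_0^{1/2+r}\le M$. Then there are bounded coefficients $\theta_j(N)$, depending on $N$ only modulo $h$ and with $\theta_0$ given by \eqref{theta}, such that, uniformly,
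\[
 \P(|\bp|=N)=N^{-3/2}\sum_{0\le j\le r}\theta_j(N)N^{-j}+B_N+O\bigl(N^{-3/2-r}\eta_N+\P(Z^0>N/4)\bigr).
\]
\end{lemma}

\begin{proof}
Write $k:=-Y^0-X$, and define the events
\[
 \mathcal A:=\{Z^0\le N/4,\ W\le N/2\},\qquad \mathcal A':=\{Z^0+w_0Y^0\equiv N\}.
\]
Since $(X,W)\in\Lambda$, the point $(k,N-Z^0-W)$ lies in $\Lambda$ exactly on $\mathcal A'$. Conditioning on $(Y^0,Z^0)$ and using Lemma~\ref{Lform}, we get
\begin{equation}\label{split}
 \P(|\bp|=N)=\E\Bigl(Y^0W\,\frac{U(k,N-Z^0-W)}{N-Z^0};\ \mathcal A\cap\mathcal A'\Bigr)+B_N+O\bigl(\P(Z^0>N/4)\bigr).
\end{equation}
On $\mathcal A\cap\mathcal A'$ we have $N-Z^0-W\ge N/4$. So by Lemma~\ref{LG} the fraction in \eqref{split} equals
\[
 N^{-3/2}\sum_{j\le2r}N^{-j/2}\varphi_j\Bigl(\frac k{\sqrt N},\frac{Z^0}N,\frac WN\Bigr)+O\bigl(N^{-3/2-r}\eps(1/N)\bigr),
\]
where
\[
 \varphi_j(a,v,w):=(1-v)^{-1}(1-v-w)^{-(j+1)/2}f_j\bigl(a/\sqrt{1-v-w}\bigr).
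\]
This function has bounded derivatives of every order on $\bbR\times[0,\frac14]\times[0,\frac12]$. Apply \eqref{taylor} with $n=\lfloor2r\rfloor-j$ and $\lambda\le2\zeta/N$. As $\zeta\ge1$, the remainder multiplied by $N^{-j/2}$ is
\begin{equation}\label{rem}
 O\bigl(N^{-r}\zeta^r\min\{1,\zeta/N\}^\gamma\bigr).
\end{equation}
Since $\varphi_j$ has the parity of $j$ in $a$, the Taylor terms involve only integer powers of $1/N$. Together they form a sum $\sum_{0\le i\le r}p_iN^{-i}$, where $p_i$ is a polynomial in $k,Z^0,W$ that does not depend on $N$, with $|p_i|\le C\zeta^i$ and $p_0=f_0(0)$. Outside $\mathcal A$ we have $\zeta>N/4$, so there this sum is itself of size \eqref{rem}. Finally, $Y^0W\zeta^r\le C\rho_0^{1/2+r}\rho^{1+r}$. The lemma follows, with $\theta_i(N):=\E(Y^0Wp_i;\mathcal A')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{tilt} it suffices to work under $\P^*$ and then multiply by $g^0(u,x)\le M$. Both $\rho^{1+r}$ and $\rho_0^{1/2+r}$ are at most $C(1+\Gamma)$, so Lemma~\ref{Lsum} applies. Since $U\le1$, and $U(k,m)=0$ for $m<0$, we have $B_N\le\E Y^0\cdot\P(W>N/2)$. By Markov's inequality, $B_N+\P(Z^0>N/4)$ is $O(N^{-3/2-r})$, and it is uniformly $o(N^{-3/2-r})$ when $\Gamma$ is uniformly integrable. As $\rho$ and $\rho_0$ are independent, $\eta_N=O(1)$. When $\Gamma$ is uniformly integrable, so is $\rho_0^{1/2+r}\rho^{1+r}$, and then $\eta_N\to0$ uniformly.
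\end{proof}

\section{A necessary and sufficient condition}\label{Siff}

In this section we consider one process at a time, and identify the exact obstruction to the asymptotic formula. Given a critical tilt, define, for $k,m\in\bbN$ and $N\equiv w_0$,
\begin{align}
 \kappa(k,m)&:=\inf\bigl\{p^kv^{-m}:\ 0<p,v\le1,\ \E^*(p^Yv^W)\le p\bigr\},\label{kappa}\\
 \Delta_N&:=\E^*\Bigl(\frac{\kappa(Y,N-W)}{\sqrt{N-W+1}};\ N/2<W\le N\Bigr).\label{Delta}
\end{align}
Statements about $\Delta_N$ or $\P(T=N)$ refer to $N\to\infty$ through $N\equiv w_0$.

\begin{theorem}[Characterization]\label{T2}
For any offspring distribution with $\P(Y=0)>0$ and $\P(Y\ge2)>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are $\theta>0$ and $\xi\in\bbR$ such that $\P(T=N)\sim\theta N^{-3/2}e^{-N\xi}$, and $\E(T_L\mid T=N)$ is not $o(N)$.
\item[(ii)] There is a critical tilt $(u,x)$, with $\sigma^2<\infty$, $\mu<\infty$ and $\Delta_N=o(N^{-3/2})$.
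\end{enumerate}
When they hold, $\xi=\log x$, $\theta=uh\sqrt{\mu/(2\pi\sigma^2)}$ and $\E(T_L\mid T=N)\sim N/\mu$.
\end{theorem}

The same quantity governs the higher-order terms, for a general first generation.

\begin{theorem}\label{T3}
Let $r\ge0$. Suppose that $\bp$ has a critical tilt with $g^0(u,x)<\infty$, that $\P(Y^0\ge1)>0$, and that
\[
 \E^*\bigl(Y^{2+2r}+Z^{1+r}+(Y^0)^{1+2r}+(Z^0)^{3/2+r}\bigr)<\infty.
\]
Define $\cE_N$ by \eqref{main}, with the coefficients that Lemma~\ref{Lsum} gives under $\P^*$ multiplied by $g^0(u,x)$. Then $\cE_N=o(N^{-r})$ if and only if $\Delta_N=o(N^{-3/2-r})$. The same holds with $O$ in place of $o$.
\end{theorem}

\begin{remark}\label{Rmarg}
Since $\kappa\le1$ and $\kappa(0,m)=1$,
\[
 \sum_{0\le m<N/2}\frac{\P^*(Y=0,\,W=N-m)}{\sqrt{m+1}}\le\Delta_N\le\sum_{0\le m<N/2}\frac{\P^*(W=N-m)}{\sqrt{m+1}}.
\]
If $Y$ and $Z$ are independent, the two bounds have the same order, so $\kappa$ can be dropped from the criterion. For any dependence, $\Delta_N=o(N^{-3/2})$ holds if $\P^*(Z=N)=o(N^{-2})$. In particular it holds if $\mu<\infty$ and these probabilities are eventually non-increasing. Caravenna and Doney~\cite{CD} found a condition of a similar kind for the strong renewal theorem with infinite mean; we do not use their result.
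\end{remark}

\subsection{A two-sided estimate of the Green function}

In this subsection $\E Y=1$ and $\sigma^2,\mu<\infty$. For $0<v\le1$, $G(v)$ is the least $p>0$ with $\E(p^Yv^W)\le p$, by induction over the generations. So
\[
 \kappa(k,m)=\inf_{0<v\le1}G(v)^kv^{-m}.
\]
We rewrite \eqref{G} as
\begin{equation}\label{G2}
 \E\bigl(G(v)^Y\bigr)-G(v)=\E\bigl(G(v)^Y(1-v^W)\bigr).
\end{equation}
As $v\uparrow1$, the two sides are asymptotic to $\sigma^2(1-G(v))^2/2$ and $\mu(1-v)$, whence
\begin{equation}\label{sqrt}
 1-G(v)\sim\sqrt{2\mu(1-v)/\sigma^2}.
\end{equation}

The next proof tilts the walk so that its drift points at the target. This idea goes back to Ney and Spitzer~\cite{NS}; see also~\cite{M}. Here the tilts approach the boundary of the domain of the generating function, which is why Lemma~\ref{LG} had to be uniform under minimal moments.

\begin{lemma}\label{L2}
We have $U(-k,m)\le\kappa(k,m)$ for all $k,m\in\bbN$. Moreover, there are $c_0,m_0>0$ with the following property. Call a pair $(k,m)\in\bbN^2$ with $(-k,m)\in\Lambda$ \emph{good} if $m\ge m_0$ and $k\le c_0m$, and \emph{bad} otherwise. Then
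\[
 U(-k,m)=\Theta\bigl(m^{-1/2}\kappa(k,m)\bigr)\ \text{ for good pairs},\qquad
 \kappa(k,m)\le Ce^{-ck}\ \text{ for bad pairs}.
\]
\end{lemma}

\begin{proof}
For $0<v\le1$ the pair $(G(v),v)$ is a tilt. We mark quantities for the tilted law with a subscript $v$. Then
\begin{equation}\label{Uv}
 U(-k,m)=G(v)^kv^{-m}U_v(-k,m),
\end{equation}
and $U_v\le1$ gives the first claim. Differentiating $\E(G(v)^Xv^W)=1$ shows that
\[
 b_v=-\frac{G(v)}{vG'(v)}\qquad(v<1).
\]
By convexity, for $v$ near $1$ the derivative $G'(v)$ is at least the slope of the chord from $1-4(1-v)$ to $v$. By \eqref{sqrt}, this slope is at least $c(1-v)^{-1/2}$. Hence $b_v$ is continuous on $[\frac12,1]$, and $b_v^2\le C(1-v)$ there.

For $v\in[\frac12,1]$ the tilted law has density at most $Cv^W$ with respect to the original one, and $b_v^2W^2v^W\le CW$. Since $\rho_v\le2X^2+W+2b_v^2W^2$, it follows that
\[
 \E_v(\rho_v;\ \rho_v>A)\le C\,\E\bigl(X^2+W;\ X^2+W^2>cA\bigr),
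\]
which tends to $0$ as $A\to\infty$. Thus $\rho_v$ is uniformly integrable. A fixed finite set of atoms generating $\Lambda$ has tilted masses bounded below, and $\liminf_{v\uparrow1}\tau_v^2\ge\sigma^2$ by Fatou's lemma. So there is $v_0<1$ such that Lemma~\ref{LG}, with $r=0$, applies to the tilted laws with $v_0\le v\le1$, and $\eps(1/m)\to0$ uniformly over them.

Let $c_0:=-b_{v_0}>0$. If $0\le k\le c_0m$, choose $v\in[v_0,1]$ with $b_v=-k/m$. By Lemma~\ref{LG}, $U_v(-k,m)=\Theta(m^{-1/2})$ if $(-k,m)\in\Lambda$ and $m$ is at least a suitable $m_0$. The function $k\log G(v)-m\log v$ is convex in $\log v$. For $k>0$ it is stationary at the chosen point, while for $k=0$ that point is $v=1$. In both cases $\kappa(k,m)=G(v)^kv^{-m}$, so \eqref{Uv} proves the estimate for good pairs.

Finally, by \eqref{sqrt} we can fix $v<1$ with $G(v)v^{-1/c_0}<1$. A bad pair has $m\le m_0+k/c_0$, so $\kappa(k,m)\le v^{-m_0}(G(v)v^{-1/c_0})^k$.
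\end{proof}

We can now replace the Green function by $\kappa$ in the contribution of a large litter. Let
\[
 A_N:=\E\bigl(U(-Y,N-W);\ W>N/2\bigr).
\]
Note that $(-Y,N-W)=(-1,N)-(X,W)$ lies in $\Lambda$ if $N\equiv w_0$, and that $A_N=0$ otherwise.

\begin{lemma}\label{L3}
For any $\beta>0$, $A_N=o(N^{-\beta})$ if and only if $\Delta_N=o(N^{-\beta})$. The same holds with $O$ in place of $o$.
\end{lemma}

\begin{proof}
Let $A'_N$ be the part of $A_N$ in which $(Y,N-W)$ is good. By Lemma~\ref{L2}, for $N\equiv w_0$ both $A_N$ and $\Delta_N$ lie between $cA'_N$ and $C(A'_N+\Sigma_N)$, where
\[
 \Sigma_N:=\sum_{(k,m)\text{ bad}}e^{-ck}\,\P(Y=k,\ W=N-m).
\]
It therefore suffices to prove that, for large $N$,
\begin{equation}\label{Sigma}
 \Sigma_N\le C\max_{N/2\le N'\le2N}A'_{N'}+e^{-cN^{1/4}}.
\end{equation}
The terms with $k>N^{1/4}$ contribute at most $e^{-cN^{1/4}}$. Consider a bad pair with $k\le N^{1/4}$, and put $w:=N-m=N-O(N^{1/4})$. For a large constant $m_1$, choose $m'$ with $(-k,m')\in\Lambda$ and $m_1+k^2\le m'<m_1+k^2+h$. Then $(k,m')$ is good, and $U(-k,m')\ge c/(k+1)$ by Lemma~\ref{LG}. The number $N':=w+m'=N+O(N^{1/2})$ satisfies $w>N'/2$, so
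\[
 \P(Y=k,\ W=w)\le C(k+1)A'_{N'}.
\]
For each $k$ there are only $O(k+1)$ bad pairs, and $\sum_k(k+1)^2e^{-ck}<\infty$. This proves \eqref{Sigma}.
\end{proof}

\subsection{Proofs of Theorems~\ref{T2} and~\ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{tilt} we may assume that $\E Y=1$. Put $\beta:=3/2+r$. By Lemma~\ref{Lsum} and dominated convergence,
\[
 \cE_N=N^{3/2}B_N+o(N^{-r}).
\]
In view of Lemma~\ref{L3}, it remains to compare $B_N$ with $A_N$.

The walk $S$ moves down by at most $1$ in each step, and the value of $V$ when $S$ first reaches $-(y-1)$ is distributed as $T^{(y-1)}$. So, for $y\ge1$ and $k\ge0$, the strong Markov property gives
\begin{equation}\label{markov}
 U(-(y-1)-k,m)=\sum_{j\ge0}\P(T^{(y-1)}=j)\,U(-k,m-j).
\end{equation}
Use this in the definition of $B_N$, with $y=Y^0$ and $k=Y$. The factor $W/(N-Z^0)$ lies in $[\frac12,1]$ whenever the integrand is non-zero. Hence
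\[
 B_N\le\E Y^0\cdot\max_{N/2<N'\le N}A_{N'}.
\]
For the other direction, fix an atom $(y,l)$ of $(Y^0,Z^0)$ with $y\ge1$, and keep only the term $j=(y-1)w_0$ in \eqref{markov}. With $N':=N-l-j$ we get, for large $N$,
\[
 B_N\ge c\,\E\bigl(U(-Y,N'-W);\ W>N/2\bigr)\ge cA_{N'}-CN^{-1/2}\P(W>N'/2).
\]
Here we used the bound $U(k,m)=O(m^{-1/2})$, from Lemma~\ref{LG}, on the range $N'/2<W\le N/2$. The last term is $o(N^{-\beta})$ because $\E W^{1+r}<\infty$. Thus $B_N$ is $o(N^{-\beta})$, or $O(N^{-\beta})$, exactly when $A_N$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Assume (ii). Theorem~\ref{T3}, with $r=0$ and $(Y^0,Z^0)=(1,0)$, gives the asymptotic formula with the stated constants. Under $\P^*$, the Otter--Dwass formula and Lemma~\ref{LG} give
\[
 \E^*(T_L;\ T=N)=U(-1,N)\sim h(2\pi\mu\sigma^2N)^{-1/2}.
\]
Dividing by $\P^*(T=N)$, we obtain $\E(T_L\mid T=N)\sim N/\mu$.

Now assume (i). Let $x:=e^\xi$ and $u:=G(x)<\infty$. As \eqref{G} is an identity of power series with non-negative coefficients, $(u,x)$ is a tilt. We pass to the tilted process, which does not affect the second assertion in (i). By \eqref{tilt}, $T$ is now almost surely finite, and $\P(T=N)\sim\theta'N^{-3/2}$ with $\theta':=\theta/u$.

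If $\E W=\infty$, then for every fixed $a>0$ the probability
\[
 \P(T_L\ge aN,\ T=N)\le\P(V_{\lceil aN\rceil}\le N)
\]
is exponentially small, by truncation and a Chernoff bound. This would force $\E(T_L\mid T=N)=o(N)$. So $\mu:=\E W$ is finite.

Summing the asymptotic formula over the residue class of $w_0$ gives
\[
 1-G(v)\sim2\sqrt\pi\,(\theta'/h)\sqrt{1-v}\qquad\text{as }v\uparrow1.
\]
The right-hand side of \eqref{G2} is asymptotic to $\mu(1-v)$. Therefore
\[
 \E p^Y-p\sim\frac{\mu h^2}{4\pi\theta'^2}(1-p)^2\qquad\text{as }p\uparrow1.
\]
This means that $\E Y=1$ and $\sigma^2=\mu h^2/(2\pi\theta'^2)<\infty$. So the tilt is critical, and $\theta'$ is the constant in \eqref{theta}. Hence $\cE_N=o(1)$, and Theorem~\ref{T3} gives $\Delta_N=o(N^{-3/2})$.
\end{proof}

\begin{remark}\label{Rex}
The condition on $T_L$ cannot be removed from Theorem~\ref{T2}. Let
\[
 \E(p^Yv^W)=\tfrac34\bigl(1-\sqrt{1-v}\bigr)+\tfrac14vp^2.
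\]
Then $G(v)=\frac2v\bigl(1-\bigl(1-\frac34v(1-\sqrt{1-v})\bigr)^{1/2}\bigr)$. Its only singularity in the closed unit disc is at $v=1$, where $G(v)=1-\frac32\sqrt{1-v}+O(1-v)$. Singularity analysis \cite[Chapter~VI]{FS} gives $\P(T=N)\sim\frac3{4\sqrt\pi}N^{-3/2}$. However, $G$ has radius of convergence $1$ and $\E Y=\frac12$, so there is no critical tilt.
\end{remark}

\subsection{Optimality of the exponents}

We next show that neither $2+2r$ nor $3/2+r$ can be lowered in Definition~\ref{DK}. Consider, for a critical process with $h=1$, the statement that for some constants $a_j$ with $a_0>0$,
\begin{equation}\label{exp}
 \P(T=N)=N^{-3/2}\Bigl(\sum_{0\le j\le r}a_jN^{-j}+O(N^{-r})\Bigr).
\end{equation}
Part (ii) below is in the spirit of Ibragimov's converse theorems for Edgeworth expansions~\cite{I}. For the leading term alone, the need for a finite variance is part of Theorem~\ref{T2}.

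\begin{theorem}\label{T4}
\begin{enumerate}
\item[(i)] For every $r\ge0$ and $p<3/2+r$ there is a critical process with $h=1$, $Y\le2$ and $\E Z^p<\infty$ for which \eqref{exp} fails.
\item[(ii)] Suppose that $Z=0$, $\E Y=1$ and $h=1$, and that \eqref{exp} holds with $r>0$. Then $\E Y^p<\infty$ for all $p<2+2r$. If $r=1$, then $\E Y^4<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose $q$ with $\max\{p,1+r\}<q<3/2+r$. Let $Y$ be uniform on $\{0,2\}$, and let $W$ be independent of $Y$, with $\P(W=2^i)=c2^{-qi}$ for $i\ge0$. Then $h=1$, and Lemma~\ref{Lsum} applies with $(Y^0,Z^0)=(1,0)$. For $N=3\cdot2^i$ we have $B_N=O(N^{-1/2-q})=o(N^{-3/2-r})$. So \eqref{exp} would force $a_j=\theta_j$ for $j<r$, and then $B_N=O(N^{-3/2-r})$ for all $N$. But for $N=2^i$ we have $B_N\ge\P(Y=0,W=N)\ge cN^{-q}$.

(ii) Let $0<r'\le r$ be such that $r'+1/2$ is not an integer. The coefficients of $(1-v)^{j+1/2}$ have full expansions in the powers $N^{-3/2-j-i}$, $i\ge0$. So subtracting from $G$ a linear combination of these functions, with $j<r'$, leaves a series with coefficients $O(N^{-3/2-r'})$. As $v\uparrow1$, such a series is a polynomial in $1-v$ plus $O((1-v)^{1/2+r'})$. Thus, with $s:=\sqrt{1-v}$,
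\[
 1-G(v)=P(s)+O(s^{1+2r'}),
\]
where $P$ is a polynomial with $P(0)=0$ and $P'(0)>0$. Write $G(v)=e^{-\lambda}$. Inverting and squaring, we see that $1-v=s^2$ is a polynomial in $\lambda$ plus $O(\lambda^{2+2r'})$. By \eqref{G}, the same is true of $\E e^{-\lambda Y}=G(v)/v$, and we may take the polynomial to have degree less than $n:=\lceil2+2r'\rceil$. The $n$th difference at $0$ with step $\lambda$ removes the polynomial, leaving
\[
 \E(1-e^{-\lambda Y})^n=O(\lambda^{2+2r'}).
\]
Hence $\P(Y>1/\lambda)=O(\lambda^{2+2r'})$, and $r'$ may be arbitrarily close to $r$. If $r=1$, take $r'=1$ and $n=4$, and apply Fatou's lemma.
\end{proof}

\section{Application to branching process families}\label{Sfam}

The hypotheses of Theorem~\ref{T1} refer to the tilted process. In this section we give two uniform results whose hypotheses refer to the original distributions.

\subsection{Families with exponential moments}

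Near criticality any exponential moment produces a critical tilt. A sufficiently large exponential moment produces one whatever the mean.

\begin{theorem}\label{T5}
Let $R>1$, $M<\infty$ and $0<\delta<1$. There is $c_1>0$ for which the following holds. Suppose that $\E R^{Y+Z}\le M$, $\E R^{Y^0+Z^0}\le M$, $\P(Y=0)\ge\delta$ and $\P(Y\ge2)\ge\delta$, and that the atoms of $(X,W)$ of mass at least $\delta$ generate $\Lambda$. If either $|\E Y-1|\le c_1$ or $R>1/\delta$, then there is a critical tilt, $\xi=\Theta((\E Y-1)^2)$, and \eqref{main} holds with $\cE_N=O(N^{-r})$ for every $r>0$. The constants depend only on $R,M,\delta$ and $r$.
\end{theorem}

\begin{proof}
Let $\Phi(a,\lambda):=\E e^{aX+\lambda W}$. The set $\mathcal C:=\{(a,\lambda):\lambda\ge0,\ \Phi(a,\lambda)\le1\}$ is closed and contains $0$. For every $a$ we have $\P(aX\ge|a|)\ge\delta$. So, on $\mathcal C$,
\[
 \delta e^{|a|+\lambda}\le1\qquad\text{and}\qquad 1\ge e^{-\lambda}\ge\E e^{aX}\ge\max\bigl\{1+a\E X+\delta a^2/2,\ e^{a\E X}\bigr\}.
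\]
It follows that, on $\mathcal C$,
\[
 |a|+\lambda\le\log(1/\delta),\qquad |a|\le2|\E X|/\delta,\qquad \lambda\le2(\E X)^2/\delta.
\]
Under either hypothesis, therefore, $|a|,\lambda\le\log R'$ on $\mathcal C$, for some $R'<R$ depending only on $R$ and $\delta$. In particular, $\Phi$ is smooth near the compact set $\mathcal C$. At a point of $\mathcal C$ where $\lambda$ is largest we must have $\Phi=1$ and $\partial_a\Phi=0$. So $(u,x)=(e^a,e^\lambda)$ is a critical tilt, and $\xi\le2(\E X)^2/\delta$. Conversely, a Taylor expansion at $0$ shows that $(-c\,\E X,\,c'(\E X)^2)\in\mathcal C$ for suitable small constants $c,c'$. Hence $\xi\ge c'(\E X)^2$.

By Jensen's inequality, $c\le u^{\E Y^0}\le g^0(u,x)\le M$. As $u,x\le R'<R$, both tilted distributions have uniformly bounded moments of every order. The atoms of mass at least $\delta$ lie in a bounded set, so their tilted masses are bounded below, and $\sigma^2\ge\P^*(Y=0)\ge\delta/R$. Now apply Theorem~\ref{T1}.
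\end{proof}

This contains \eqref{old} under the hypotheses of~\cite{JRW}. Indeed, the three atoms assumed there give $h=1$ and $\E|X|\ge\delta$. If $|\E X|\le\delta/2$, then $\E X^\pm\ge\delta/4$, so $\P(Y=0)=\E X^-$ and $\P(Y\ge2)\ge(\E X^+)^2/\E X^2$ are bounded below. Finally, $\E Y^0\ge\delta$ and \eqref{theta} give $\theta_0=\Theta(1)$.

\subsection{The critical window without exponential moments}

A slightly subcritical process with heavy tails need not have a critical tilt. Inside the critical window this does not matter. For simplicity we state the result for $h=1$.

\begin{theorem}\label{T6}
For each $N$ let $\bp_N$ be a sesqui-type process, such that $Y^2+Z^{3/2}+Y^0+(Z^0)^{3/2}$ is uniformly integrable over $N$, $\Var Y\ge\delta$, and the atoms of $(X,W)$ of mass at least $\delta$ generate $\bbZ^2$. If $\E Y=1+O(N^{-1/2})$, then
\[
 N^{3/2}\,\P(|\bp_N|=N)=\E Y^0\sqrt{\frac{\E W}{2\pi\Var Y}}\,\exp\Bigl(-\frac{N(\E Y-1)^2}{2\,\E W\,\Var Y}\Bigr)+o(1).
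\]
\end{theorem}

\begin{proof}
Replace $W$ by $\min\{W,N+1\}$. This does not change $\P(|\bp_N|=N)$, and it changes $\E W$ by $o(1)$. As $b=O(N^{-1/2})$, we now have $b^2W^2\le CW$ and $b^2\E W^2\to0$. So $\rho$ is uniformly integrable and $\tau^2=\Var Y+o(1)$. Thus Lemma~\ref{LG} applies with $r=0$, for large $N$.

The identity \eqref{split} holds for any mean, and its last two terms are $o(N^{-3/2})$, as in the proof of Theorem~\ref{T1}. On $\mathcal A$ the fraction in \eqref{split} is $O(N^{-3/2})$. It equals $N^{-3/2}(f_0(-b\sqrt N)+o(1))$ uniformly when $X,W,Y^0,Z^0$ are bounded. Since these variables are tight and $Y^0W$ is uniformly integrable,
\[
 N^{3/2}\,\P(|\bp_N|=N)=\E Y^0\cdot\E W\cdot f_0(-b\sqrt N)+o(1),
\]
which is the claim.
\end{proof}

\end{document}
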